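\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\OD}{\mathrm{OD}}

\title{The Worst-Case Size of Fisher's Combination Test\\ under Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher's combination test is calibrated for independent $p$-values. Negative dependence lowers the variance of its statistic, so one might expect the test to become conservative. However, the available guarantees allow its size to be $e$ times the nominal level or more. In this paper, we determine how large the size can be. Under negative regression dependence, we give closed-form upper and lower bounds whose ratio tends to one as the number of $p$-values grows or the level shrinks. The test can over-reject, but only slightly: at the 5\% level its size is below 7.4\% for any number of $p$-values, and the worst case converges to 6.19\%. The upper bound yields a corrected $p$-value that is valid in finite samples and needs no knowledge of the joint distribution. Our approach conditions on one $p$-value at a time to derive a one-sided Stein inequality for the statistic. Other forms of negative dependence behave differently. Under negative association the best uniform inflation factor is $e$, and under a product bound on the joint distribution function the worst case at the 5\% level converges to 25.9\%.
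\end{abstract}

{\bf Keywords}: Fisher's method, global null, negative dependence, $p$-value combination, Stein kernel

\section{Introduction}

The method of \citet{fisher1932} combines $K$ $p$-values by comparing $-2\sum_i\log P_i$ with a $\chi^2_{2K}$ distribution. It is exact for independent uniform $p$-values, and it remains valid when each $p$-value is valid given its predecessors \citep{brannath2002,rosenbaum2011}. Under positive dependence it can fail badly \citep{bates2023}. The usual remedies require the covariances of the summands \citep{brown1975}, or protect against arbitrary dependence at a large cost in power \citep{vovk2020}.

Negative dependence arises when tests compete for a fixed total, as with multinomial counts or residuals from a common mean. A recent line of work studies the error rates of standard procedures in this setting \citep{gou2018,chi2025}. In particular, \citet{chi2025} show that the Simes test has size at most $\alpha+O(\alpha^2)$, whatever the number of $p$-values.

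For Fisher's test, to our knowledge, the corresponding question has remained open. Two general bounds are available. The product inequality that \citet{chi2025} use for $e$-values gives the Chernoff bound, which is between 26\% and 36\% for a nominal 5\% test. The convex comparison of \citet{shao2000} gives $e\alpha$, or 13.6\%. These bounds do not say whether the test over-rejects at all, nor which correction it needs.

In this paper, we answer both questions under negative regression dependence, the negative counterpart of the condition of \citet{benjamini2001}. We bound the worst-case tail of Fisher's statistic from above and below by two explicit expressions that differ only in an additive constant. It follows that the test is not valid in general, and that its size is at most $\alpha\{1+O(1/\log(1/\alpha))\}$ uniformly in $K$. The order of this excess cannot be improved. We then show that the choice of dependence condition matters much more than it does for the Simes test. The factor $e$ is sharp under negative association, and the Chernoff bound is asymptotically sharp when only a product bound on the joint distribution function is assumed.

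Our argument draws on several earlier ideas. Conditioning on one $p$-value and using monotonicity in the others is the device of \citet{benjamini2001}. Stein kernels \citep{stein1986} have been used for tail bounds by \citet{viens2009} and \citet{eden2013}. Negative dependence is known to give one-sided comparisons in Stein's method for integer-valued sums \citep{barbour1992,daly2013}, and \citet{wiroonsri2018} applies the method to negatively associated sums. Our extremal examples are $\ell_1$-norm symmetric distributions \citep{mcneil2009}. What we add is an exact finite-sample Stein inequality for Fisher's statistic, together with dependence structures that nearly attain the resulting tail bound.

Section~\ref{sec:setup} defines the problem, and Section~\ref{sec:overview} outlines the method. Section~\ref{sec:nrd} contains the main results. Section~\ref{sec:other} treats the other dependence conditions, Section~\ref{sec:num} evaluates the bounds, and Section~\ref{sec:conc} lists what remains open. All proofs are in Appendix~\ref{app:proofs}.

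\section{Problem Setup}\label{sec:setup}

Let $K\ge2$, and let $P=(P_1,\ldots,P_K)$ be a vector of \emph{valid} $p$-values, meaning that $\PP(P_i\le p)\le p$ for all $i$ and $p\in[0,1]$. Write $P_A$ for the sub-vector indexed by $A$, and $P_{-i}$ for the vector without $P_i$. Define the scores and Fisher's statistic by
\[
X_i=-\log P_i,\qquad S=X_1+\cdots+X_K .
\]
Let $\Gamma_a$ be a gamma variable with shape $a$ and unit scale, with density $f_a$ and distribution function $F_a$. At nominal level $\alpha$, Fisher's test rejects when $S\ge s_\alpha$, where $F_K(s_\alpha)=1-\alpha$. Our bounds are expressed through the increasing function
\begin{equation}\label{eq:G}
G_a(s)=\frac{F_a(s)}{s f_a(s)}=\int_0^1 t^{a-1}e^{s(1-t)}\,dt .
\end{equation}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

\subsection{Forms of negative dependence}

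\begin{definition}\label{def:dep}
A vector $P$ of valid $p$-values is
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item \emph{negative regression dependent} (NRD) if, for each $i$, the conditional law of $P_{-i}$ given $P_i=p$ has a version that is stochastically nonincreasing in $p$, on a set that carries the law of $P_i$ \citep{block1985};
\item \emph{negatively associated} (NA) if $\mathrm{Cov}\{u(P_A),v(P_B)\}\le0$ for all disjoint $A,B$ and all bounded nondecreasing $u,v$ \citep{joagdev1983};
\item \emph{orthant dominated} (OD) if $\PP(P_1\le p_1,\ldots,P_K\le p_K)\le p_1\cdots p_K$ for all $p\in[0,1]^K$.
\end{enumerate}
\end{definition}

Each of NRD and NA implies OD, and all three hold under independence; see \citet[Section~2]{chi2025}. The NRD condition is preserved when independent vectors are concatenated. The following examples are due to \citet{block1985}.

\begin{example}[Correlated $z$-tests]
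One-sided $p$-values from jointly normal null statistics with nonpositive correlations are NRD. This includes the standardized deviations of independent normal observations from their mean.
\end{example}

\begin{example}[Counts with a fixed total]
Multinomial and multivariate hypergeometric counts are NRD, and hence so are their upper-tail $p$-values. For instance, in a completely randomized experiment with $K$ arms and a binary outcome, the numbers of successes are multivariate hypergeometric under the sharp null. The one-sided exact tests of each arm against the rest are therefore NRD.
\end{example}

For $\mathcal C\in\{\NRD,\NA,\OD\}$, the quantity we study is
\[
M_K^{\mathcal C}(s)=\sup\big\{\PP(S\ge s):\ P\text{ is a vector of $K$ valid $p$-values satisfying }\mathcal C\big\}.
\]
Thus $M_K^{\mathcal C}(s_\alpha)$ is the worst-case size of Fisher's test. For NRD and NA, the supremum is unchanged if the $p$-values are required to be exactly uniform (Lemma~\ref{lem:uniform} in the appendix).

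\section{Overview of the Method}\label{sec:overview}

The analysis under NRD has four steps. Let $\cG$ be the class of bounded, nondecreasing, twice continuously differentiable functions on $\R$ whose first two derivatives are bounded.

\paragraph{Step 1: Conditioning on one score.}
Raising one score increases $S$ directly, and lowers the other scores through the dependence. For a monotone function of $S$, the second effect has a known sign and can be discarded.

\begin{lemma}\label{lem:one}
Let $X$ have mean $\nu$, finite variance, and a density $q$ that is positive on an open interval and zero elsewhere. Define its Stein kernel on that interval by $\tau(x)=q(x)^{-1}\int_x^\infty(y-\nu)q(y)\,dy$. If the conditional law of a real variable $Y$ given $X=x$ is stochastically nonincreasing in $x$, then
\[
\E\{(X-\nu)g(X+Y)\}\le \E\{\tau(X)g'(X+Y)\}\qquad\text{for all }g\in\cG .
\]
\end{lemma}

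\paragraph{Step 2: Adding the inequalities.}
An exponential score has $\nu=1$ and $\tau(x)=x$. Because this kernel is linear, summing Lemma~\ref{lem:one} over the scores gives an inequality that involves only $S$:
\begin{equation}\label{eq:stein}
\E\{(S-K)g(S)\}\le\E\{Sg'(S)\}\qquad\text{for all }g\in\cG .
\end{equation}
Under independence, \eqref{eq:stein} holds with equality and is the Stein identity of $\Gamma_K$.

\paragraph{Step 3: Choosing the test function.}
We apply \eqref{eq:stein} to the solution of the Stein equation, held constant above the threshold. The next lemma also covers the normal case, which we need later.

\begin{lemma}\label{lem:tail}
Let $T$ be integrable, and consider either of the following cases:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $T\ge0$, $\mu=a>0$, $\tau(v)=v$ and $R=G_a$;
\item $\mu=0$, $\tau(v)=1$ and $R=\Phi/\phi$.
\end{enumerate}
If $\E\{(T-\mu)g(T)\}\le\E\{\tau(T)g'(T)\}$ for all $g\in\cG$, then
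\[
\PP(T\ge s)\le\frac1{1+(s-\mu)R(s)}\qquad\text{for all }s>\mu .
\]
\end{lemma}

\paragraph{Step 4: A nearly least favorable distribution.}
The bound in case (i) corresponds to a law that has the gamma shape below $s$ and an atom at $s$. We give $S$ a law of this form and divide it among the scores uniformly at random. With a slightly smaller atom, the resulting $p$-values are valid and NRD.

\section{Results under Negative Regression Dependence}\label{sec:nrd}

\subsection{The worst-case size}

Our main result bounds the worst-case tail at every threshold above the null mean $K$.

\begin{theorem}\label{thm:nrd}
For all $K\ge2$ and $s>K$,
\begin{equation}\label{eq:main}
\frac1{1+(s-K+2)\,G_K(s)}\ \le\ M_K^{\NRD}(s)\ \le\ \frac1{1+(s-K)\,G_K(s)} .
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\alpha<1/e$ and $L=\log(1/\alpha)$, then $s_\alpha-K\ge L-1$ and, for every $K$,
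\begin{equation}\label{eq:uniform}
M_K^{\NRD}(s_\alpha)\le\frac{\alpha L}{L-1+\alpha}.
\end{equation}
\item For each $\alpha\in(0,1/2)$,
\begin{equation}\label{eq:beta}
\lim_{K\to\infty}M_K^{\NRD}(s_\alpha)=\beta(\alpha):=\frac{\phi(z_\alpha)}{\phi(z_\alpha)+(1-\alpha)z_\alpha}>\alpha .
\end{equation}
\end{enumerate}
\end{theorem}

The ratio of the two bounds in \eqref{eq:main} is at most $1+2/(s-K)$. At $s=s_\alpha$, this tends to one as $K\to\infty$ for fixed $\alpha<1/2$. By part (a), it also tends to one as $\alpha\to0$, uniformly in $K$.

Part (b) shows that Fisher's test over-rejects for all large $K$. The expansion of Mills' ratio gives $\beta(\alpha)/\alpha=1+\{1+o(1)\}/(2L)$ as $\alpha\to0$. Hence the relative excess of order $1/L$ in \eqref{eq:uniform} cannot be reduced.

\subsection{A corrected $p$-value}

\begin{corollary}\label{cor:p}
Under NRD, the quantity
\[
p^*=\frac1{1+(S-K)_+\,G_K(S)}
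\]
is a valid $p$-value. Conversely, suppose that $\pi$ is nonincreasing and that $\pi(S)$ is a valid $p$-value for every NRD vector. Then $\pi(S)\ge p^*/\{1+2/(S-K)\}$ whenever $S>K$.
\end{corollary}

Computing $p^*$ requires only the gamma density and distribution function. A simpler rule follows from \eqref{eq:uniform}: Fisher's test at nominal level 3.5\% has size below 5\% for every $K$ and every NRD vector.

\subsection{Extension to weighted combinations}

The same upper bound applies to the combinations of \citet{stouffer1949} and \citet{lancaster1961}, whose scores have affine Stein kernels.

\begin{theorem}\label{thm:ext}
Suppose that $P$ is NRD.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $a_i>0$ and $a=\sum_ia_i$, then for all $s>a$,
\[
\PP\Big(\sum_iF_{a_i}^{-1}(1-P_i)\ge s\Big)\le\frac1{1+(s-a)G_a(s)} .
\]
\item If $w_i>0$ and $\sum_iw_i^2=1$, then for all $z>0$,
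\[
\PP\Big(\sum_iw_i\Phi^{-1}(1-P_i)\ge z\Big)\le\frac{\phi(z)}{\phi(z)+z\Phi(z)} .
\]
\end{enumerate}
At nominal level $\alpha<1/e$, the size of either test is at most the right side of \eqref{eq:uniform}, provided that $a\ge1$ in (a).
\end{theorem}

\begin{remark}[Comparison with previous literature]
The comparison of \citet{shao2000} controls expectations of convex functions of $S$. Passing from these to a tail probability costs a factor $e$ \citep[see][]{bentkus2004}, however small $\alpha$ is. Inequality \eqref{eq:stein} carries more information, and the factor in \eqref{eq:uniform} tends to one. Theorem~\ref{thm:na} below shows that the convex comparison alone cannot give such a result.
\end{remark}

\section{Results under Other Forms of Negative Dependence}\label{sec:other}

Under negative association, Step~1 is unavailable because the conditional laws need not be monotone. With two $p$-values this loss is real. With many $p$-values each score is small relative to the spread of $S$, and an approximate Stein inequality survives.

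\begin{theorem}\label{thm:na}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For all $K\ge2$ and $\alpha\in(0,1)$, we have $M_K^{\NA}(s_\alpha)\le e\alpha$.
\item For $K=2$ and $s_\alpha>1$, we have $M_2^{\NA}(s_\alpha)\ge e\alpha\,s_\alpha/(1+s_\alpha)$. Hence the constant $e$ in (a) is the best possible.
\item For each $\alpha\in(0,1/2)$, we have $\limsup_{K\to\infty}M_K^{\NA}(s_\alpha)\le\beta(\alpha)$.
\end{enumerate}
\end{theorem}

Part (a) is the consequence of \citet{shao2000} mentioned above, and is included for completeness. For orthant domination, let $C_m(s)=(s/m)^me^{m-s}$ denote the Chernoff bound for $\Gamma_m$.

\begin{theorem}\label{thm:od}
For all $K\ge2$ and $s>K$,
\[
C_{K-1}(s)\le M_K^{\OD}(s)\le C_K(s).
\]
Furthermore,
\[
\lim_{K\to\infty}M_K^{\OD}(s_\alpha)=e^{-z_\alpha^2/2}\quad(0<\alpha<1/2),
\qquad
\lim_{\alpha\to0}\frac{M_K^{\OD}(s_\alpha)}{\alpha}=\frac{(K-1)!\,e^{K-1}}{(K-1)^{K-1}} .
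\]
\end{theorem}

The last limit is at least $\sqrt{2\pi(K-1)}$. Thus no inflation factor works for all $K$ under OD, in contrast with the Simes test.

\begin{remark}[Sequentially valid $p$-values]
If each $p$-value is valid given its predecessors, then the vector is OD and Fisher's test is valid \citep{brannath2002,rosenbaum2011}. Theorem~\ref{thm:od} shows that the second conclusion does not follow from the first. An argument for Fisher's test must use the conditional validity itself.
\end{remark}

\section{Numerical Illustration}\label{sec:num}

Table~\ref{tab:size} evaluates the bounds at the 5\% level. The NRD lower bound shown is the larger of 5\%, which independence attains, and the left side of \eqref{eq:main}. It already exceeds the nominal level at $K=20$. For comparison, the uniform bound \eqref{eq:uniform} is 7.32\%, and $e\alpha$ is 13.6\%. Theorem~\ref{thm:na}(b) gives a pair of NA $p$-values with size 11.2\%.

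\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
$K$ & 2 & 10 & 20 & 100 & $\infty$\\
\midrule
NRD, lower bound & 5.00 & 5.00 & 5.21 & 5.68 & 6.19\\
NRD, upper bound & 6.99 & 6.55 & 6.45 & 6.31 & 6.19\\
\midrule
OD, lower bound & 11.2 & 18.4 & 20.3 & 23.2 & 25.9\\
OD, Chernoff bound & 36.2 & 30.4 & 29.0 & 27.3 & 25.9\\
\bottomrule
\end{tabular}
\caption{Bounds on the worst-case size (in \%) of Fisher's test at nominal level 5\%. Entries are rounded values of the formulas in Theorems~\ref{thm:nrd} and~\ref{thm:od}.}
\label{tab:size}
\end{table}

\section{Concluding Remarks}\label{sec:conc}

Under negative regression dependence, Fisher's test needs a correction, but a small and explicit one suffices. Three questions are not settled here. First, \eqref{eq:main} does not give the exact worst case for fixed $K$ and $\alpha$, and the gap is widest for small $K$. Second, we have no lower bound matching Theorem~\ref{thm:na}(c). Third, the example behind Theorem~\ref{thm:od} has conservative margins. The worst case among exactly uniform OD vectors, that is, under negative lower orthant dependence, may be smaller.

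\begin{thebibliography}{99}

\bibitem[Barbour et al.(1992)]{barbour1992}
Barbour, A.~D., L.~Holst, and S.~Janson (1992). {\em Poisson Approximation}. Oxford University Press.

\bibitem[Bates et al.(2023)]{bates2023}
Bates, S., E.~Cand\`es, L.~Lei, Y.~Romano, and M.~Sesia (2023). Testing for outliers with conformal p-values. {\em Annals of Statistics} 51, 149--178.

\bibitem[Benjamini and Yekutieli(2001)]{benjamini2001}
Benjamini, Y. and D.~Yekutieli (2001). The control of the false discovery rate in multiple testing under dependency. {\em Annals of Statistics} 29, 1165--1188.

\bibitem[Bentkus(2004)]{bentkus2004}
Bentkus, V. (2004). On Hoeffding's inequalities. {\em Annals of Probability} 32, 1650--1673.

\bibitem[Block et al.(1985)]{block1985}
Block, H.~W., T.~H. Savits, and M.~Shaked (1985). A concept of negative dependence using stochastic ordering. {\em Statistics \& Probability Letters} 3, 81--86.

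\bibitem[Brannath et al.(2002)]{brannath2002}
Brannath, W., M.~Posch, and P.~Bauer (2002). Recursive combination tests. {\em Journal of the American Statistical Association} 97, 236--244.

\bibitem[Brown(1975)]{brown1975}
Brown, M.~B. (1975). A method for combining non-independent, one-sided tests of significance. {\em Biometrics} 31, 987--992.

\bibitem[Chi et al.(2025)]{chi2025}
Chi, Z., A.~Ramdas, and R.~Wang (2025). Multiple testing under negative dependence. {\em Bernoulli} 31. arXiv:2212.09706.

\bibitem[Daly and Johnson(2013)]{daly2013}
Daly, F. and O.~Johnson (2013). Bounds on the Poincar\'e constant under negative dependence. {\em Statistics \& Probability Letters} 83, 511--518.

\bibitem[Eden and Viens(2013)]{eden2013}
Eden, R. and F.~Viens (2013). General upper and lower tail estimates using Malliavin calculus and Stein's equations. In {\em Seminar on Stochastic Analysis, Random Fields and Applications VII}. Birkh\"auser.

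\bibitem[Fisher(1932)]{fisher1932}
Fisher, R.~A. (1932). {\em Statistical Methods for Research Workers} (4th ed.). Oliver and Boyd.

\bibitem[Gou and Tamhane(2018)]{gou2018}
Gou, J. and A.~C. Tamhane (2018). Hochberg procedure under negative dependence. {\em Statistica Sinica} 28, 339--362.

\bibitem[Joag-Dev and Proschan(1983)]{joagdev1983}
Joag-Dev, K. and F.~Proschan (1983). Negative association of random variables with applications. {\em Annals of Statistics} 11, 286--295.

\bibitem[Lancaster(1961)]{lancaster1961}
Lancaster, H.~O. (1961). The combination of probabilities: an application of orthonormal functions. {\em Australian Journal of Statistics} 3, 20--33.

\bibitem[McNeil and Ne\v{s}lehov\'a(2009)]{mcneil2009}
McNeil, A.~J. and J.~Ne\v{s}lehov\'a (2009). Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions. {\em Annals of Statistics} 37, 3059--3097.

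\bibitem[Rosenbaum(2011)]{rosenbaum2011}
Rosenbaum, P.~R. (2011). Some approximate evidence factors in observational studies. {\em Journal of the American Statistical Association} 106, 285--295.

\bibitem[Shao(2000)]{shao2000}
Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. {\em Journal of Theoretical Probability} 13, 343--356.

\bibitem[Stein(1986)]{stein1986}
Stein, C. (1986). {\em Approximate Computation of Expectations}. Institute of Mathematical Statistics.

\bibitem[Stouffer et al.(1949)]{stouffer1949}
Stouffer, S.~A., E.~A. Suchman, L.~C. DeVinney, S.~A. Star, and R.~M. Williams (1949). {\em The American Soldier, Vol.~1}. Princeton University Press.

\bibitem[Viens(2009)]{viens2009}
Viens, F.~G. (2009). Stein's lemma, Malliavin calculus, and tail bounds, with application to polymer fluctuation exponent. {\em Stochastic Processes and their Applications} 119, 3671--3698.

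\bibitem[Vovk and Wang(2020)]{vovk2020}
Vovk, V. and R.~Wang (2020). Combining p-values via averaging. {\em Biometrika} 107, 791--808.

\bibitem[Wiroonsri(2018)]{wiroonsri2018}
Wiroonsri, N. (2018). Stein's method for negatively associated random variables with applications to second-order stationary random fields. {\em Journal of Applied Probability} 55, 196--215.

\end{thebibliography}

\newpage
\appendix
\section*{Supplementary Material}

\section{Proof of Results}\label{app:proofs}

\subsection{Reduction to uniform margins}

\begin{lemma}\label{lem:uniform}
If $P$ is NRD (respectively NA), then there is an NRD (respectively NA) vector $U$ with uniform margins such that $U_i\le P_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $H_i$ be the distribution function of $P_i$, and let $V_1,\ldots,V_K$ be independent uniforms that are independent of $P$. Put
\[
U_i=(1-V_i)H_i(P_i-)+V_iH_i(P_i).
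\]
Then $U_i$ is uniform, $U_i\le H_i(P_i)\le P_i$, and $P_i=H_i^{-1}(U_i)$ almost surely. For fixed $V_i$, the variable $U_i$ is nondecreasing in $P_i$. So if $u$ is bounded and nondecreasing, then $\E\{u(U_A)\mid P\}=\tilde u(P_A)$ for a bounded nondecreasing $\tilde u$.

Under NA, disjoint sub-vectors of $U$ are conditionally independent given $P$. Hence
\[
\mathrm{Cov}\{u(U_A),v(U_B)\}=\mathrm{Cov}\{\tilde u(P_A),\tilde v(P_B)\}\le0.
\]
Under NRD, we have $\E\{u(U_{-i})\mid U_i=t\}=\E\{\tilde u(P_{-i})\mid P_i=H_i^{-1}(t)\}$, which is nonincreasing in $t$.
\end{proof}

All our statistics are nonincreasing in the $p$-values, so replacing $P$ by $U$ can only enlarge them. We may therefore assume uniform margins when proving upper bounds under NRD or NA.

\subsection{Proof of Lemmas~\ref{lem:one} and~\ref{lem:tail}}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $Q(x,u)$ be the $u$-quantile of $Y$ given $X=x$. For each $u\in(0,1)$, it is nonincreasing in $x$ on a set of full measure, and we extend it to the whole interval by right limits. For each $u$, this changes at most countably many of the values already defined. Thus $(X,Y)$ has the law of $(X,Q(X,V))$, where $V$ is an independent uniform.

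Fix $u$, write $Q(x)=Q(x,u)$, and let $k(x)=g(x+Q(x))$. Take a partition $x'=v_0<\cdots<v_n=x$. Since $g$ is nondecreasing and $Q$ is nonincreasing,
\[
k(v_{j+1})-k(v_j)\le g(v_{j+1}+Q(v_j))-g(v_j+Q(v_j))=\int_{v_j}^{v_{j+1}}g'(v+Q(v_j))\,dv .
\]
Sum over $j$ and let the mesh tend to zero. The function $Q$ is continuous outside a countable set, and $g'$ is bounded and continuous. Dominated convergence gives
\[
k(x)-k(x')\le\int_{x'}^xg'(v+Q(v))\,dv\qquad(x'<x).
\]
Let $X'$ be an independent copy of $X$. Then
\begin{align*}
\E\{(X-\nu)k(X)\}&=\E\big[(X-X')_+\{k(X)-k(X')\}\big]\\
&\le\int g'(v+Q(v))\,\E\big[(X-X')\ind\{X'<v<X\}\big]\,dv .
\end{align*}
The inner expectation equals
\[
\PP(X<v)\,\E(X-\nu;X>v)-\PP(X>v)\,\E(X-\nu;X<v)=\E(X-\nu;X>v)=\tau(v)q(v).
\]
Integrating over $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
In case (i), the integral in \eqref{eq:G} defines $R$ on all of $\R$. In case (ii), $R(v)=\int_0^\infty e^{vt-t^2/2}\,dt$. In both cases $R$ is smooth and increasing, it tends to zero at $-\infty$, and its first two derivatives are bounded on $(-\infty,s]$. The identities $\{vf_a(v)\}'=(a-v)f_a(v)$ and $\phi'(v)=-v\phi(v)$ give
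\begin{equation}\label{eq:ode}
\tau(v)R'(v)-(v-\mu)R(v)=1
\end{equation}
on the range of $T$.

Choose smooth functions $\chi_n$ with values in $[0,1]$, equal to one on $(-\infty,s-1/n]$ and to zero on $[s,\infty)$. Put $g_n(v)=\int_{-\infty}^vR'\chi_n$. Then $g_n\in\cG$, and
\[
g_n(v)\to R(\min\{v,s\}),\qquad g_n'(v)\to R'(v)\ind\{v<s\},
\]
pointwise and boundedly. Apply the hypothesis to $g_n$, pass to the limit, and use \eqref{eq:ode} on the event $\{T<s\}$. With $p=\PP(T\ge s)$, we obtain
\[
0\le \PP(T<s)-R(s)\,\E(T-\mu;T\ge s)\le 1-p-(s-\mu)R(s)\,p .
\]
Rearranging gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nrd}}

\begin{proof}
\underline{1. The upper bound.}
By Lemma~\ref{lem:uniform}, assume that the $X_i$ are standard exponential. Under NRD, $S-X_i$ is stochastically nondecreasing in $P_i$, and hence stochastically nonincreasing in $X_i$. Lemma~\ref{lem:one} gives
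\[
\E\{(X_i-1)g(S)\}\le\E\{X_ig'(S)\}.
\]
Summing over $i$ proves \eqref{eq:stein}. Lemma~\ref{lem:tail}(i) with $a=K$ now gives the upper bound.

\medskip
\underline{2. The lower bound.}
Put
\[
c=\frac{s}{s-K+2},\qquad N=F_K(s)+cf_K(s).
\]
Let $T$ have law $N^{-1}\{f_K(v)\ind\{v<s\}\,dv+cf_K(s)\delta_s(dv)\}$. Let $D$ be independent of $T$ and uniform on the simplex $\{d\ge0:\sum_id_i=1\}$. Define $X=TD$ and $P_i=e^{-X_i}$. Then $S=T$, so
\[
\PP(S\ge s)=\frac{cf_K(s)}{N}=\frac1{1+(s-K+2)G_K(s)} .
\]
It remains to check that $P$ is valid and NRD. By exchangeability it suffices to consider $i=1$.

Write $Y=T(1-D_1)$ and $D'=D_{-1}/(1-D_1)$, so that $X_{-1}=YD'$. The vector $D'$ is nonnegative and independent of $(T,D_1)$, and hence of $(X_1,Y)$. Given $T=v$, the density of $X_1$ is $e^{-x}f_{K-1}(v-x)/f_K(v)$ on $(0,v)$. Therefore $(X_1,Y)$ has law
\[
N^{-1}e^{-x}\,dx\,\big\{f_{K-1}(y)\ind\{y<s-x\}\,dy+cf_{K-1}(s-x)\,\delta_{s-x}(dy)\big\},\qquad 0<x<s .
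\]
The measure in braces has total mass $A(s-x)$, where $A(u)=F_{K-1}(u)+cf_{K-1}(u)$. For $0<u\le s$,
\[
A'(u)=f_{K-1}(u)\Big\{1+c\Big(\frac{K-2}{u}-1\Big)\Big\}\ge f_{K-1}(u)\Big\{1-c\,\frac{s-K+2}{s}\Big\}=0 .
\]
So $A(s-x)$ is nonincreasing in $x$. This has two consequences.

First, the density of $X_1$ is $e^{-x}$ times the nonincreasing function $N^{-1}A(s-x)\ind\{x<s\}$. Hence $X_1$ is stochastically smaller than a standard exponential, and $P_1$ is valid.

Second,
\[
\PP(Y\le y\mid X_1=x)=
\begin{cases}
F_{K-1}(y)/A(s-x),& y<s-x,\\
1,& y\ge s-x,
\end{cases}
\]
which is nondecreasing in $x$. Thus $Y$ is stochastically nonincreasing in $X_1$, and so is the vector $X_{-1}=YD'$. Applying the decreasing map $x\mapsto e^{-x}$ to every coordinate preserves this property. Hence $P$ is NRD.

\medskip
\underline{3. Part (a).}
We argue for a reference variable $Z$ that is either $\Gamma_a$ with $a\ge1$ or standard normal. Let $\mu$ and $R$ be as in Lemma~\ref{lem:tail}, and let $s$ be the upper $\alpha$-quantile of $Z$. In both cases,
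\[
R(s)=\frac{1-\alpha}{\E(Z-\mu;Z>s)}=\frac{1-\alpha}{\alpha\,(s-\mu+r)},\qquad r=\E(Z-s\mid Z>s).
\]
The density of $Z$ is log-concave, so $\Lambda(v)=-\log\PP(Z>v)$ is convex on $\R$. With $\lambda=\Lambda'(s)$, the tangent line at $s$ gives
\begin{equation}\label{eq:tangent}
\PP(Z>v)\le\alpha e^{-\lambda(v-s)}\qquad\text{for all }v\in\R .
\end{equation}
In particular, $r\le1/\lambda$.

Since $\Lambda(Z)$ is standard exponential, Jensen's inequality gives $\Lambda(\mu)\le1$. As $\Lambda(s)=L>1$, we have $s>\mu$. Taking $v=\mu$ in \eqref{eq:tangent} yields $\lambda(s-\mu)\ge L-1$, and hence $(s-\mu)/r\ge L-1$. It follows that
\[
(s-\mu)R(s)\ge\frac{1-\alpha}{\alpha}\cdot\frac{L-1}{L},
\qquad\text{and so}\qquad
\frac1{1+(s-\mu)R(s)}\le\frac{\alpha L}{L-1+\alpha}.
\]
For $Z=\Gamma_K$, this proves \eqref{eq:uniform}. In that case $1/\lambda=\int_0^\infty(1+t/s)^{K-1}e^{-t}\,dt\ge1$, which gives $s_\alpha-K\ge L-1$.

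\medskip
\underline{4. Part (b).}
The central limit theorem gives $(s_\alpha-K)/\sqrt K\to z_\alpha>0$, and Stirling's formula gives $\sqrt Kf_K(s_\alpha)\to\phi(z_\alpha)$. For $d\in\{0,2\}$, therefore,
\[
(s_\alpha-K+d)\,G_K(s_\alpha)=\frac{(1-\alpha)(s_\alpha-K+d)}{s_\alpha f_K(s_\alpha)}\to\frac{(1-\alpha)z_\alpha}{\phi(z_\alpha)} .
\]
Both sides of \eqref{eq:main} thus converge to $\beta(\alpha)$. Finally, $\beta(\alpha)>\alpha$ is equivalent to Mills' inequality $\phi(z_\alpha)>\alpha z_\alpha$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:p} and Theorem~\ref{thm:ext}}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
On $[K,\infty)$, the function $(s-K)G_K(s)$ is continuous and increases strictly from $0$ to $\infty$. For $\alpha\in(0,1)$, the event $\{p^*\le\alpha\}$ therefore equals $\{S\ge s\}$, where $s>K$ makes the right side of \eqref{eq:main} equal to $\alpha$. This proves validity.

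For the converse, $S\ge s$ implies $\pi(S)\le\pi(s)$. Validity of $\pi(S)$ then forces $\pi(s)\ge M_K^{\NRD}(s)$, and the lower bound in \eqref{eq:main} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Assume uniform margins, and let $T$ be the sum of the scores. Each score is a strictly decreasing function of its $p$-value. So the sum of the other scores is stochastically nonincreasing in it, and Lemma~\ref{lem:one} applies.

In (a), the $i$th score has mean $a_i$ and Stein kernel $\tau(x)=x$. Summing gives $\E\{(T-a)g(T)\}\le\E\{Tg'(T)\}$. In (b), the $i$th score has mean zero and constant kernel $w_i^2$. Summing gives $\E\{Tg(T)\}\le\E g'(T)$. The two tail bounds follow from Lemma~\ref{lem:tail}, and the last statement follows from step~3 of the proof of Theorem~\ref{thm:nrd}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:na}}

\begin{proof}
\underline{1. Part (a).}
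Assume uniform margins, so that the $X_i$ are NA standard exponentials. \citet{shao2000} proves that for NA variables and convex $h$, the expectation of $h(\sum_iX_i)$ is at most its value for independent variables with the same margins. Let $s=s_\alpha$, take $\lambda$ as in \eqref{eq:tangent} with $Z=\Gamma_K$, and put $y=s-1/\lambda$. Then
\[
\PP(S\ge s)\le\lambda\,\E(S-y)_+\le\lambda\,\E(\Gamma_K-y)_+\le\lambda\int_y^\infty\alpha e^{-\lambda(v-s)}\,dv=e\alpha .
\]

\underline{2. Part (b).}
Let $s=s_\alpha>1$, so that $\alpha=(1+s)e^{-s}$. Let $T$ have law
\[
ve^{-v}\ind\{0<v<s-1\}\,dv+se^{1-s}\delta_s(dv),
\]
which has total mass one. With $V$ an independent uniform, put $(X_1,X_2)=(TV,T(1-V))$. For $x,y\ge0$, we have $\PP(X_1>x,X_2>y)=\psi(x+y)$, where
\[
\psi(v)=\E(1-v/T)_+=
\begin{cases}
e^{-v},&0\le v\le s-1,\\
e^{1-s}(s-v)_+,& v\ge s-1 .
\end{cases}
\]
Since $\psi(v)\le e^{-v}$, the $p$-values $P_i=e^{-X_i}$ are valid.

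The function $-\log\psi$ is convex and vanishes at zero, so it is superadditive. Thus $\psi(x+y)\le\psi(x)\psi(y)$, which says that the pair is negatively quadrant dependent. For two variables this is equivalent to NA, by Hoeffding's covariance identity. Finally,
\[
\PP(S\ge s)=se^{1-s}=e\alpha\,\frac{s}{1+s},
\]
and $s\to\infty$ as $\alpha\to0$.

\medskip
\underline{3. Part (c).}
Take any sequence of NA vectors with uniform margins and $K\to\infty$. Put $\xi_i=(X_i-1)/\sqrt K$ and $W_K=\sum_i\xi_i$. Covariances are nonpositive, so $\E W_K^2\le1$. The sequence $(W_K)$ is therefore tight and uniformly integrable. It suffices to prove the bound along a subsequence on which $W_K$ converges in law to some $W$.

Fix $g\in\cG$. By NA, $\E\{\xi_ig(W_K-\xi_i)\}\le0$. A Taylor expansion then gives
\begin{align*}
\E\{W_Kg(W_K)\}&\le\sum_i\E\big[\xi_i\{g(W_K)-g(W_K-\xi_i)\}\big]\\
&\le\E\Big\{g'(W_K)\sum_i\xi_i^2\Big\}+\tfrac12\|g''\|_\infty\sum_i\E|\xi_i|^3 .
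\end{align*}
The last term is $O(K^{-1/2})$.

Write $\xi_i^2=(\xi_i)_+^2+(-\xi_i)_+^2$. The first summand is nondecreasing in $X_i$ and the second is nonincreasing. By NA, each of the two corresponding sums over $i$ has variance at most the sum of its individual variances, which is $O(1/K)$. Hence $\sum_i\xi_i^2\to1$ in $L^2$. Passing to the limit gives $\E\{Wg(W)\}\le\E g'(W)$ for every $g\in\cG$.

Lemma~\ref{lem:tail}(ii) now yields $\PP(W\ge z_\alpha)\le\beta(\alpha)$. Since $(s_\alpha-K)/\sqrt K\to z_\alpha$, the portmanteau theorem gives $\limsup\PP(S\ge s_\alpha)\le\PP(W\ge z_\alpha)$ along the subsequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:od}}

\begin{proof}
Write $|y|$ for the sum of the coordinates of a nonnegative vector $y$.

\medskip
\underline{1. The lower bound.}
Let $D$ be uniform on the simplex. Put $X=sD$ with probability $C_{K-1}(s)$, and $X=0$ otherwise. For $y\ge0$ with $y\ne0$,
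\[
\PP(X\ge y)=C_{K-1}(s)\,(1-|y|/s)_+^{K-1}.
\]
The function $e^u(1-u/s)_+^{K-1}$ is maximized at $u=s-K+1$, where it equals $1/C_{K-1}(s)$. Thus $\PP(X\ge y)\le e^{-|y|}$ for all $y\ge0$. The variables $P_i=e^{-X_i}$ are therefore valid and OD, and $\PP(S\ge s)=C_{K-1}(s)$.

\medskip
\underline{2. Upper bounds.}
Suppose that $h,h',\ldots,h^{(K-1)}$ are locally absolutely continuous and that $h,h',\ldots,h^{(K)}$ are nonnegative. Applying the fundamental theorem of calculus in each coordinate gives, for $x\ge0$,
\[
h(|x|)=h(0)+\sum_{\emptyset\ne A\subseteq\{1,\ldots,K\}}\int_{[0,\infty)^A}\ind\{x_i>y_i\text{ for all }i\in A\}\,h^{(\#A)}(|y|)\,dy .
\]
Under OD, each indicator evaluated at $X$ has expectation at most $e^{-|y|}$, with equality for independent uniform $p$-values. Hence $\E h(S)\le\E h(\Gamma_K)$.

Taking $h(v)=e^{(1-K/s)v}$ and applying Markov's inequality gives $M_K^{\OD}(s)\le C_K(s)$. Next take $h(v)=(v-u)_+^q$ with $u=s-K+1$, and let $q\downarrow K-1$. This gives
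\begin{equation}\label{eq:od2}
M_K^{\OD}(s)\le\frac{\E(\Gamma_K-u)_+^{K-1}}{(K-1)^{K-1}}
=\frac{f_K(u)}{(K-1)^{K-1}}\int_0^\infty t^{K-1}\Big(1+\frac tu\Big)^{K-1}e^{-t}\,dt .
\end{equation}

\underline{3. Limits.}
Fix $\alpha<1/2$ and let $K\to\infty$. For $m\in\{K-1,K\}$, we have $(s_\alpha-m)/\sqrt m\to z_\alpha$. Hence
\[
\log C_m(s_\alpha)=m\log(s_\alpha/m)+m-s_\alpha\to-z_\alpha^2/2,
\]
which proves the first limit.

Now fix $K$ and let $\alpha\to0$, so that $s=s_\alpha\to\infty$ and $\alpha/f_K(s)\to1$. Put $\kappa=(K-1)!\,e^{K-1}/(K-1)^{K-1}$. The lower bound is exactly $C_{K-1}(s)=\kappa f_K(s)$. In \eqref{eq:od2}, the integral tends to $(K-1)!$ and $f_K(u)/f_K(s)\to e^{K-1}$. The upper bound is therefore $\{\kappa+o(1)\}f_K(s)$, which proves the second limit.
\end{proof}

\end{document}
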